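\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{rmk}{Remark}
\numberwithin{equation}{section}

\def\R{\mathbb R}
\def\ep{\varepsilon}
\def\la{\lambda}
\def\a{\alpha}
\def\b{\beta}
\def\O{\mathcal O}
\def\cR{\mathcal R}

\begin{document}

\title{Pointwise bounds at isolated singularities for nonlocal elliptic systems of inequalities: the critical curve and arbitrary monotone nonlinearities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine how fast $C^2$ positive solutions of
\[
0\le-\Delta u\le F\big(|x|^{-\a}*v\big),\qquad
0\le-\Delta v\le G\big(|x|^{-\b}*u\big)
\qquad\text{in }B_2(0)\setminus\{0\}\subset\R^n
\]
can grow at the origin. For all continuous nondecreasing $F,G$ and all $\a,\b\in(0,n)$ we give a necessary and sufficient condition for pointwise bounds to exist, and we describe all such bounds. For powers this settles the critical curve left open by Ghergu and Taliaferro. The local system $0\le-\Delta u\le F(v)$, $0\le-\Delta v\le G(u)$ is covered as well.

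We also find the exact condition for $L^1$ solutions of the associated system of integral inequalities. It is strictly stronger, and it fails on the critical curve.
\end{abstract}

\tableofcontents

\section{Introduction}

This paper concerns the growth as $x\to0$ of positive functions $u,v\in C^2(\R^n\setminus\{0\})\cap L^1(\R^n)$ which satisfy
\begin{equation}\label{pde}
\left\{
\begin{aligned}
0&\le-\Delta u\le F(\cR_\a v)\\
0&\le-\Delta v\le G(\cR_\b u)
\end{aligned}
\right.
\qquad\text{in }B_2\setminus\{0\}\subset\R^n,\ n\ge2 .
\end{equation}
We call such a pair a \emph{solution} of \eqref{pde}. Here $B_r=B_r(0)$, $\a,\b\in(0,n]$, and
\[
\cR_\gamma w=|x|^{-\gamma}*w\quad\text{for }0<\gamma<n,\qquad \cR_nw=w .
\]
Throughout, $F,G:[0,\infty)\to[0,\infty)$ are continuous and nondecreasing. No growth, doubling or convexity condition is imposed on them. We answer the following question.
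\medskip

\noindent{\bf Question 1.} Given $\a,\b,F,G$, is there a continuous $h:(0,1)\to(0,\infty)$ such that every solution of \eqref{pde} satisfies $u(x)=\O(h(|x|))$ as $x\to0$? Is there one for $v$? If so, which functions $h$ have this property?
\medskip

As in \cite{GT}, such an $h$ is called a \emph{pointwise bound} for $u$ (or for $v$). For $0<\gamma<n+2$ we put
\[
k_\gamma(t)=\begin{cases}t^{2-\gamma}&\text{if }\gamma>2,\\ 1+\log^+(1/t)&\text{if }\gamma=2,\\ 1&\text{if }\gamma<2,\end{cases}
\qquad
K_\gamma w(x)=\int_{\R^n}k_\gamma(|x-y|)\,w(y)\,dy .
\]

\begin{rmk}\label{harm}
Harmonic solutions of \eqref{pde} show that every pointwise bound dominates a positive multiple of $k_n$ near $0$. A function which is $\O(k_n(|x|))$ as $x\to0$ is said to be \emph{harmonically bounded}.
\end{rmk}

Ghergu and Taliaferro \cite{GT} studied Question 1 for $n\ge3$, $\a,\b<n$ and
\begin{equation}\label{power}
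F(t)=t^\la,\qquad G(t)=t^\sigma,\qquad \la,\sigma\ge0 .
\end{equation}
They answered it when $\min\{\a,\b\}\le2$. When $\a,\b>2$, and with the normalization $(\b-2)\sigma\le(\a-2)\la$, they answered it off the curve
\[
E=\Big\{(\la,\sigma):\ \la\ge\frac n{\a-2},\quad \sigma=\frac{n+2-\a}{\b-2}+\frac n{\b-2}\,\frac1\la\Big\}.
\]
Above $E$ there are no pointwise bounds, and at the other points off $E$ they found the optimal ones. The curve itself was left open.

For the local system $\a=\b=n$, Ghergu, Taliaferro and Verbitsky \cite{GTV} had asked Question 1 for general continuous nonlinearities, following the work of Taliaferro \cite{T} on a single inequality. They treated $n=2$ under exponential growth conditions. For $n\ge3$ they treated power growth off $E$ and at the endpoint of $E$. Recently Ma and Zang \cite{MZ} studied local $p$-Laplace and Hessian systems on the critical curve. They consider inequalities at the endpoint, where the two powers are equal, and equations on the rest of the curve. We know of no earlier result for the inequalities on the rest of $E$, nor for the nonlocal system at any point of $E$.

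As in \cite{GT}, the functions $f=-\Delta u$ and $g=-\Delta v$ satisfy a system of integral inequalities,
\begin{equation}\label{int}
\left\{
\begin{aligned}
0&\le f(x)\le F\big(Mk_\a(|x|)+MK_\a g(x)\big)\\
0&\le g(x)\le G\big(Mk_\b(|x|)+MK_\b f(x)\big)
\end{aligned}
\right.
\qquad\text{for }0<|x|<1 .
\end{equation}
We study \eqref{int} for all $\a,\b\in(0,n+2)$. An \emph{$L^1$ solution} is a pair $f,g\in L^1(B_1)$, extended by zero, which satisfies \eqref{int} for some constant $M>0$. (We set $F(\infty)=\sup F$ and $G(\infty)=\sup G$.) It is a \emph{locally bounded solution} if $f$ and $g$ are also bounded on compact subsets of $B_1\setminus\{0\}$.

The estimates of \cite{GT} hold for all $L^1$ solutions. We show that on $E$ they are false in that class but true for locally bounded solutions. Thus the critical case needs an argument which distinguishes the two classes. For general $F$ and $G$ we find one exact criterion for each class, a weak $L^1$ condition \eqref{W} and an $L^1$ condition (L).

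Our upper bounds extend to non-monotone nonlinearities through their nondecreasing majorants. We make no claim about necessity in that case.

\section{Statement of the main results}

\subsection{Results for system \eqref{pde}}

We begin with powers on the critical curve.

\begin{theorem}\label{thmE}
Suppose $n\ge3$, $\a,\b\in(2,n]$, and $F,G$ are given by \eqref{power} with $(\la,\sigma)\in E$. Let $u,v$ be a solution of \eqref{pde}.
\begin{enumerate}
\item[(i)] If $\la=n/(\a-2)$, then $u$ and $v$ are harmonically bounded.
\item[(ii)] If $\la>n/(\a-2)$, then as $x\to0$
\[
u(x)=o\Big(|x|^{-\frac{\la(\a-2)(n-2)}n}\Big),\qquad
v(x)=\begin{cases}o\Big(|x|^{-\frac{\la(\a-2)[\sigma(\b-2)-2]}n}\Big)&\text{if }\a<n,\\[4pt]
\O\big(|x|^{2-n}\big)&\text{if }\a=n.\end{cases}
\]
\end{enumerate}
These estimates are optimal: every pointwise bound dominates, near $0$, a positive multiple of the corresponding power.
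\end{theorem}

Together with \cite{GT}, this completes the answer to Question 1 for powers.

\begin{corollary}\label{corpower}
Suppose $n\ge3$, $\a,\b\in(0,n)$ and \eqref{power} holds. Put $a=\a-2$ and $b=\b-2$. Pointwise bounds for \eqref{pde} fail to exist if and only if $a,b>0$ and
\[
\min\{\la a,\ \la(\sigma b+a-n)\}>n\qquad\text{or}\qquad \min\{\sigma b,\ \sigma(\la a+b-n)\}>n .
\]
Also, in the borderline case $\la a=n$, all positive $C^2(\R^n\setminus\{0\})\cap L^1(\R^n)$ solutions of $0\le-\Delta u\le(|x|^{-\a}*u)^\la$ in $B_2\setminus\{0\}$ are harmonically bounded.
\end{corollary}

We now turn to general $F$ and $G$. We identify radial functions with their profiles and write $s\vee t=\max\{s,t\}$. Let
\[
J_\gamma w(t)=\int_{\R^n}k_\gamma(t\vee|y|)\,w(y)\,dy,\qquad t\ge0 .
\]
For a bounded radial nonincreasing function $w\ge0$, let $[w]_{\ep,R}=w\chi_{B_\tau}$, where $\tau$ is the largest number in $(0,R]$ with $\int_{B_\tau}w\le\ep$. Define
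\[
P_\ep(r)=\Big(J_\a\big[G(\ep k_\b(r\vee\cdot))\big]_{\ep,1}\Big)(r),\qquad
Q_\ep(r)=\Big(J_\b\big[F(\ep k_\a(r\vee\cdot))\big]_{\ep,1}\Big)(r).
\]
Roughly, if $-\Delta u$ is a bump of mass $\ep$ and radius $r$, then $P_\ep(r)$ is the largest value of $\cR_\a v$ that it can induce on its own support when $-\Delta v$ has mass at most $\ep$. Our criterion is
\begin{equation}\label{W}\tag{W}
\text{for some }\ep>0,\qquad F(P_\ep(r))+G(Q_\ep(r))=\O(r^{-n})\quad\text{as }r\to0 .
\end{equation}

The optimal bounds come from three steps of an iteration. Given $A\ge1$, $\ep\in(0,1]$ and $R\in(0,1)$, let $f_0=g_0=0$ and
\begin{equation}\label{iter}
f_{i+1}=\big[F(Ak_\a(R)+J_\a g_i)\big]_{\ep,R},\qquad
g_{i+1}=\big[G(Ak_\b(R)+J_\b f_i)\big]_{\ep,R}.
\end{equation}
These functions are bounded, radial, nonincreasing and continuous at $0$. Put
\[
H_1(R;A,\ep)=k_n(R)+J_nf_3(0),\qquad H_2(R;A,\ep)=k_n(R)+J_ng_3(0).
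\]
In the next three theorems $n\ge2$ and $\a,\b\in(0,n]$.

\begin{theorem}\label{thmbound}
Suppose \eqref{W} holds, and let $u,v$ be a solution of \eqref{pde}. Then there are constants $A,C\ge1$ such that for each $\ep\in(0,1]$
\[
u(x)\le CH_1(|x|;A,\ep)\quad\text{and}\quad v(x)\le CH_2(|x|;A,\ep)\qquad\text{for all small }x\ne0 .
\]
Moreover, pointwise bounds exist for both $u$ and $v$.
\end{theorem}

These estimates account for every pointwise bound.

\begin{theorem}\label{thmopt}
Suppose \eqref{W} holds. A continuous function $h:(0,1)\to(0,\infty)$ is a pointwise bound for $u$ if and only if for each $A\ge1$ there is $\ep\in(0,1]$ with $H_1(R;A,\ep)=\O(h(R))$ as $R\to0$. The same holds for $v$ with $H_2$ in place of $H_1$.
\end{theorem}

Without \eqref{W}, neither component has a pointwise bound.

\begin{theorem}\label{thmlarge}
Suppose \eqref{W} fails, and let $h:(0,1)\to(0,\infty)$ be continuous. Then \eqref{pde} has a $C^\infty(\R^n\setminus\{0\})$ solution with $u(x)\ne\O(h(|x|))$ and $v(x)\ne\O(h(|x|))$ as $x\to0$.
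\end{theorem}

\begin{rmk}
Condition \eqref{W} can hold while both $F$ and $G$ exceed any prescribed function along sequences. Let $\a,\b\ge2$, and choose $s_1<t_1<s_2<t_2<\cdots$ in turn. Let $G$ increase only on the intervals $[s_i,s_i+1]$, up to levels $G_i$. Let $F$ increase only on the intervals $[t_i,t_i+1]$, up to levels $F_i$. The levels may be as large as we please, provided $t_i$ is then taken large in terms of $G_i$, and $s_{i+1}$ large in terms of $F_i$. If $s_i\le k_\b(r)<s_{i+1}$, then $P_1(r)\le CG_i<t_i$, so $F(P_1(r))\le F_{i-1}\le r^{-n}$. The same argument bounds $G(Q_1(r))$.
\end{rmk}

\subsection{Results for system \eqref{int}}

Here $n\ge2$ and $\a,\b\in(0,n+2)$. For locally bounded solutions the criterion is again \eqref{W}.

\begin{theorem}\label{thmint}
\begin{enumerate}
\item[(i)] Suppose \eqref{W} holds, and let $f,g$ be a locally bounded solution of \eqref{int}. Then there are constants $A,C\ge1$ such that for each $\ep\in(0,1]$ and all small $x\ne0$, with $R=|x|$ in \eqref{iter},
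\[
f(x)\le f_3(0),\quad g(x)\le g_3(0),\quad K_nf(x)\le CH_1(R;A,\ep),\quad K_ng(x)\le CH_2(R;A,\ep).
\]
\item[(ii)] Under \eqref{W}, the pointwise bounds for $f$ and $g$ among locally bounded solutions are described as in Theorem \ref{thmopt}, with $f_3(0)$ and $g_3(0)$ in place of $H_1$ and $H_2$.
\item[(iii)] If \eqref{W} fails, then for every $M>0$ and every continuous $h:(0,1)\to(0,\infty)$ there is a $C^\infty(\R^n\setminus\{0\})$ solution of \eqref{int} with $f(x)\ne\O(h(|x|))$ and $g(x)\ne\O(h(|x|))$ as $x\to0$.
\end{enumerate}
\end{theorem}

We say that {\bf condition (L)} holds if, for some $\ep>0$, either
\begin{equation}\label{L1}
\psi:=G(\ep k_\b)\chi_{B_1}\in L^1(B_1)\qquad\text{and}\qquad F(J_\a\psi)\in L^1(B_1),
\end{equation}
or the same is true with $(F,\a)$ and $(G,\b)$ interchanged. This is the criterion for $L^1$ solutions.

\begin{theorem}\label{thmL1}
\begin{enumerate}
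\item[(i)] If {\rm(L)} holds, then \eqref{W} holds and every $L^1$ solution of \eqref{int} is locally bounded. Hence parts {\rm(i)} and {\rm(ii)} of Theorem \ref{thmint} apply to all $L^1$ solutions.
\item[(ii)] If {\rm(L)} fails, then for every $M>0$ there are an $L^1$ solution of \eqref{int} and points $0\ne x_j\to0$ such that $f$ and $g$ are essentially unbounded in every neighborhood of every $x_j$.
\end{enumerate}
\end{theorem}

On $E$ the two criteria differ. In particular, the range of exponents in \cite[Theorem 6.1]{GT} cannot be enlarged to include $E$.

\begin{corollary}\label{corint}
Suppose $\a,\b\in(2,n+2)$ and \eqref{power} holds with $(\la,\sigma)\in E$. Then locally bounded solutions of \eqref{int} satisfy, as $x\to0$,
\[
f(x)=\O\big(|x|^{-\la(\a-2)}\big),\qquad
g(x)=\O\big(|x|^{-\sigma(\b-2)}\big)+o\Big(|x|^{-\frac{\la(\a-2)\sigma(\b-2)}n}\Big),
\]
whereas $L^1$ solutions have no pointwise bounds.

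Suppose next that $(\la,\sigma)\in E$, $\la>n/(\a-2)$, and that $F(t)=t^\la(\log t)^p$ and $G(t)=t^\sigma(\log t)^q$ for large $t$. Then \eqref{W} holds if and only if $p+\la q\le0$, and {\rm(L)} holds if and only if $p+\la q<-1$.
\end{corollary}

Several ingredients come from earlier work. The passage from \eqref{pde} to \eqref{int}, through the Brezis--Lions formula \cite{BL}, is that of \cite{GT}. The construction of solutions from bumps which accumulate at the origin follows \cite{T,GTV,GT}. In place of $L^p$ estimates we use O'Neil's rearrangement inequality \cite{ON}. The choice of a good ball in Lemma \ref{dich} is a variant of the doubling argument of Pol\'a\v cik, Quittner and Souplet \cite{PQS}; doubling is combined with smallness of the local mass at the endpoint of $E$ in \cite{MZ}.

Condition (L) is an analogue for systems of the B\'enilan--Brezis integrability condition \cite{BB}. Unbounded weak solutions at the critical exponent of a single equation are classical \cite{Av}. For the regularity of weak solutions of Dirichlet systems with power growth see \cite{QS,Li}.

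Section \ref{prelim} contains the tools. We prove the upper bounds in Section \ref{secup} and give the constructions in Section \ref{secdown}. Section \ref{secL1} treats $L^1$ solutions, and Section \ref{secpow} treats powers.

\section{Preliminary results}\label{prelim}

\subsection{Potentials and rearrangements}

Fix $\nu=\max\{1,n-2,\a-2,\b-2\}$, so that $\nu<n$. In this subsection $k,K,J$ stand for $k_\gamma,K_\gamma,J_\gamma$ with $\gamma\in\{\a,\b,n\}$. We have $k\ge1$ on $(0,1]$, and for $t>0$ and $L\ge1$
\begin{equation}\label{k}
k(Lt)\le k(t)\le L^\nu k(Lt),\qquad \int_{B_t}k(|y|)\,dy\le\frac n{n-\nu}\,|B_t|\,k(t).
\end{equation}
For $w\ge0$ write $w^L(y)=w(y/L)$. By \eqref{k} and the inequality $|x-y|\le2(|x|\vee|y|)$,
\begin{equation}\label{dil}
Jw(t)\le L^{\nu-n}\,J(w^L)(Lt),\qquad Jw(|x|)\le2^\nu Kw(x).
\end{equation}
Since $\nu<n$, the first inequality lets us absorb constants inside $F$ and $G$ by dilating.

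Write $w\prec\phi$ if $\int_{B_t}w\le\int_{B_t}\phi$ for all $t>0$. The weight $k(t\vee|y|)$ is radial and nonincreasing, so $w\prec\phi$ implies $Jw\le J\phi$. Also $\int_{B_t}[\phi]_{\ep,R}=\min\{\ep,\int_{B_t\cap B_R}\phi\}$, and therefore
\begin{equation}\label{cut}
0\le w\le\phi\chi_{B_R}\ \text{ and }\ \int w\le\ep\quad\Longrightarrow\quad w\prec[\phi]_{\ep,R}.
\end{equation}
By induction, the functions \eqref{iter} satisfy
\begin{equation}\label{mono}
f_i\prec f_{i+1},\qquad g_i\prec g_{i+1},\qquad f_i(0)\le f_{i+1}(0),\qquad g_i(0)\le g_{i+1}(0).
\end{equation}

Let $w^*(t)=\inf\{s\ge0:|\{w>s\}|\le|B_t|\}$ be the symmetric decreasing rearrangement of $w\ge0$. Since $F$ is nondecreasing,
\begin{equation}\label{comp}
w\le F(V)\text{ on }\Omega\quad\Longrightarrow\quad (w\chi_\Omega)^*\le F\big((V\chi_\Omega)^*\big),
\end{equation}
and likewise for $G$. The Hardy--Littlewood inequality $\int w_1w_2\le\int w_1^*w_2^*$ gives, for all $x$ and all $r>0$,
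\begin{equation}\label{HL}
Kw(x)\le Jw^*(0)\le\int_{B_r}k\,w^*\,dy+k(r)\|w\|_1 .
\end{equation}
The next lemma is a form of O'Neil's inequality \cite{ON}.

\begin{lemma}\label{oneil}
There is $C_0=C_0(n,\nu)\ge1$ such that for all nonnegative $w\in L^1(\R^n)$ and $t>0$
\[
(Kw)^*(t)\le C_0\,Jw^*(t)\le C_0\,k(t)\|w\|_1 .
\]
\end{lemma}

\begin{proof}
Let $|\Omega|=|B_t|$. It suffices to bound the mean of $Kw$ over $\Omega$ by $C_0Jw^*(t)$. We use $k(|z|)\le k(t\vee|z|)+k(|z|)\chi_{B_t}(z)$. By the Hardy--Littlewood inequality, the first term contributes at most $Jw^*(t)$ at every point.

The second term contributes $|B_t|^{-1}\int wq$ to the mean, where $q=\chi_\Omega*(k\chi_{B_t})$. With $\kappa=\int_{B_t}k$ we have $0\le q\le\kappa$ and $\int q=\kappa|B_t|$. Hence
\[
\int wq\le\kappa\int_{B_t}w^*\le\frac n{n-\nu}\,|B_t|\,Jw^*(t)
\]
by \eqref{k}.
\end{proof}

\subsection{Passing between the two systems}

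\begin{lemma}\label{pass}
Let $\a,\b\in(0,n]$.
\begin{enumerate}
\item[(i)] If $u,v$ is a solution of \eqref{pde}, then $f=(-\Delta u)\chi_{B_1}$ and $g=(-\Delta v)\chi_{B_1}$ form a locally bounded solution of \eqref{int}, and for $0<|x|<1$
\begin{equation}\label{BL}
u(x)\le C\big(k_n(|x|)+K_nf(x)\big),\qquad v(x)\le C\big(k_n(|x|)+K_ng(x)\big).
\end{equation}
\item[(ii)] There is $c_0=c_0(n,\a,\b)>0$ with the following property. Suppose that nonnegative $f,g\in C^\infty(\R^n\setminus\{0\})\cap L^1(\R^n)$ vanish outside $B_{1/2}$ and satisfy, for some $A'$,
\[
f\le F\big(A'k_\a(|x|)+c_0K_\a g\big),\qquad g\le G\big(A'k_\b(|x|)+c_0K_\b f\big).
\]
Then \eqref{pde} has a $C^\infty(\R^n\setminus\{0\})$ solution with $u\ge c_0(2k_n(|x|)+K_nf)$ and $v\ge c_0(2k_n(|x|)+K_ng)$ in $B_{1/2}\setminus\{0\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\Gamma$ be the fundamental solution of $-\Delta$, taken to be $\frac1{2\pi}\log(5/|x|)$ if $n=2$. It is comparable to $k_n(|x|)$ on $B_4$.

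(i) We follow \cite[Lemma 3.9]{GT}. By the theorem of Brezis and Lions \cite{BL}, $f\in L^1(B_1)$, and in $B_1\setminus\{0\}$ the function $u$ is the sum of $\Gamma*f$, a nonnegative multiple of $\Gamma$, and a bounded harmonic function. The same holds for $v$. This gives \eqref{BL}, which is all we need when $\a=n$.

If $\a<n$, then $\int_{|y|>1}|x-y|^{-\a}v(y)\,dy$ is bounded for $x\in B_1$. Moreover
\[
\int_{B_1}|x-y|^{-\a}k_n(|y-z|)\,dy\le Ck_\a(|x-z|)\qquad\text{for }x,z\in B_1 .
\]
This is \cite[Corollary 3.7]{GT} if $n\ge3$, and follows from H\"older's inequality if $n=2$. Hence $\cR_\a v\le M(k_\a(|x|)+K_\a g)$ in $B_1\setminus\{0\}$. The term $\cR_\b u$ is handled in the same way.

(ii) Let $u=N\Gamma+\Gamma*f$ and $v=N\Gamma+\Gamma*g$ in $B_2\setminus\{0\}$, and extend them to positive smooth integrable functions on $\R^n\setminus\{0\}$. Let $\a<n$ and $x,z\in B_{1/2}$. Integrating only over $|x-z|<|y-z|<3/2$, where $|x-y|\le2|y-z|$, we get
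\[
\int_{B_2}|x-y|^{-\a}\,\Gamma(y-z)\,dy\ge c\int_{|x-z|}^{3/2}s^{1-\a}\,ds\ge c_0k_\a(|x-z|).
\]
So $\cR_\a v\ge c_0(Nk_\a(|x|)+K_\a g)$ in $B_{1/2}\setminus\{0\}$, and this is clear for $\a=n$ as well. The same holds for $\cR_\b u$. Take $N=\max\{2,A'/c_0\}$.
\end{proof}

\subsection{A gluing lemma}

\begin{lemma}\label{glue}
Let $A\ge0$, $c>0$ and $0<R_j\to0$. Let $\phi_j,\psi_j\ge0$ be radial functions with $\|\phi_j\|_1+\|\psi_j\|_1\to0$ and
\begin{equation}\label{bump}
\phi_j\le F\big(Ak_\a(R_j)+3J_\a\psi_j\big),\qquad \psi_j\le G\big(Ak_\b(R_j)+3J_\b\phi_j\big).
\end{equation}
Then, along a subsequence, there are points $x_j$ with $|x_j|=R_j$, and nonnegative $f,g\in L^1(\R^n)$ vanishing outside $B_{1/2}$, such that
\[
f\le F\big((2^\nu A+c)k_\a(|x|)+cK_\a g\big),\qquad g\le G\big((2^\nu A+c)k_\b(|x|)+cK_\b f\big).
\]
In addition the following hold, as do their analogues for $g$ and $\psi_j$.
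\begin{enumerate}
\item[(a)] If $\phi_j$ is essentially unbounded near $0$, then $f$ is essentially unbounded near $x_j$.
\item[(b)] If all $\phi_j,\psi_j$ are bounded, nonincreasing and continuous at $0$, then we may take $f,g\in C^\infty(\R^n\setminus\{0\})$, with
\[
f(x_j)\ge\tfrac12\phi_j(0),\qquad K_nf(x_j)\ge J_n\phi_j(0)-k_n(R_j).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $L\ge1$ with $3\cdot2^\nu L^{\nu-n}\le c$. Let $\Phi_j=\phi_j^L\chi_{B_{R_j/2}}$ and $\Psi_j=\psi_j^L\chi_{B_{R_j/2}}$. The part of $\phi_j$ outside $B_{R_j/(2L)}$ contributes at most $(2L)^\nu\|\phi_j\|_1k_\gamma(R_j)=o(1)k_\gamma(R_j)$ to $J_\gamma\phi_j$, and similarly for $\psi_j$. So \eqref{dil} and \eqref{bump} give
\begin{equation}\label{bump2}
\Phi_j\le F\big((A+o(1))k_\a(R_j)+cK_\a\Psi_j\big),\qquad K_n\Phi_j(0)\ge J_n\phi_j(0)-o(1)k_n(R_j),
\end{equation}
together with the symmetric inequalities.

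In case (b), replace $\Phi_j$ by the convolution of $\Phi_j(|\cdot|+\delta)$ with a mollifier supported in $B_\delta$, and do the same for $\Psi_j$. The new function is smooth and lies between $\Phi_j(|\cdot|+2\delta)$ and $\Phi_j$. As $\delta\to0$ it converges to $\Phi_j$ boundedly, in $L^1$, and at the origin. By \eqref{HL} its potentials converge uniformly. So for small $\delta=\delta_j$ the inequalities \eqref{bump2} persist and $\Phi_j(0)\ge\frac12\phi_j(0)$.

Pass to a subsequence for which $4R_{j+1}<R_j<1/4$, the masses are summable, and the terms $o(1)$ are below $\min\{1,2^{-\nu}c\}$. Pick $x_j$ with $|x_j|=R_j$, and put
\[
f=\sum_j\Phi_j(\cdot-x_j),\qquad g=\sum_j\Psi_j(\cdot-x_j).
\]
The closed balls $\overline{B_{R_j/2}(x_j)}$ are disjoint, and on the $j$th one $k_\gamma(R_j)\le2^\nu k_\gamma(|x|)$. All the assertions follow.
\end{proof}

\section{Proof of Theorems \ref{thmbound} and \ref{thmint}(i)}\label{secup}

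Assume \eqref{W}, and let $f,g$ be a locally bounded solution of \eqref{int}. We may assume $M\ge1$. Put
\begin{equation}\label{UV}
U=M\big(k_\b(|x|)+K_\b f\big),\qquad V=M\big(k_\a(|x|)+K_\a g\big),
\end{equation}
so that $f\le F(V)$ and $g\le G(U)$. For $0<R=|x_0|<1/2$ let $D=B_{3R/4}(x_0)$. With $A_0=4^\nu M(1+\|f\|_1+\|g\|_1)$ we have
\begin{equation}\label{loc}
U\le A_0k_\b(R)+MK_\b(f\chi_D),\qquad V\le A_0k_\a(R)+MK_\a(g\chi_D)\qquad\text{in }B_{R/2}(x_0).
\end{equation}
For each $\mu>0$, all small $x_0$ satisfy
\begin{equation}\label{mass}
\int_D(f+g)\le\mu .
\end{equation}
Let $r_0$ and $\rho_0$ be the largest numbers in $(0,R]$ with
\[
F(2A_0k_\a(R))\,|B_{r_0}|\le\mu,\qquad G(2A_0k_\b(R))\,|B_{\rho_0}|\le\mu,
\]
and put
\[
S_*=k_\b(R)+\mu k_\b(r_0),\qquad T_*=k_\a(R)+\mu k_\a(\rho_0).
\]
The key fact is that near each point at least one of the two potentials is under control.

\begin{lemma}\label{dich}
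There are constants $C_1\ge1$ and $\mu_0\in(0,1]$ such that for each $\mu\in(0,\mu_0]$ and all small $x_0\neq0$
\[
\sup_{B_{R/4}(x_0)}U\le C_1S_*\qquad\text{or}\qquad\sup_{B_{R/4}(x_0)}V\le C_1T_* .
\]
\end{lemma}

\begin{proof}
If $k_\b$ or $k_\a$ is constant, then $U\le A_0S_*$ or $V\le A_0T_*$. So we may assume that both kernels are unbounded. By \eqref{W} there are $\ep_0>0$ and $N<\infty$ with
\begin{equation}\label{WN}
r^n\big(F(P_{\ep_0}(r))+G(Q_{\ep_0}(r))\big)\le N\qquad\text{for }0<r<1 .
\end{equation}
Let $\Lambda\ge1$ be a large constant, to be fixed in Step 3 in terms of $n,\nu,M,N,\ep_0$ only. Put $\eta=\ep_0\Lambda^{-\nu}$; we may assume $\eta<1$. Let $\mu_0=4^{-\nu-1}\eta/(C_0M)$ and $\mu\le\mu_0$. Take $x_0$ so small that \eqref{mass} holds and $R<\min\{1/2,1/\Lambda\}$.
\medskip

\noindent{\bf Step 1: Nested balls.} For $j\ge0$ let $D_j$ be the ball with center $x_0$ and radius $R/2-2^{-j}R/4$. Put
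\[
S_j=\sup_{D_j}U,\qquad T_j=\sup_{D_j}V .
\]
These sequences are nondecreasing. They are bounded, because $f$ and $g$ are bounded on $D$. This is the only place where local boundedness is used.

We claim that for all $j\ge0$ and $r>0$
\begin{equation}\label{star}
S_j\le C_22^{\nu j}S_*+M\mu k_\b(r)+M\int_{B_r}k_\b\;F\big(\min\{T_{j+1},\eta k_\a\}\big)\,dy,
\end{equation}
where $C_2\ge1$ depends only on $n,\nu,M,A_0$. The symmetric inequality then holds for $T_j$.

To see this, let $\Omega=\{x\in D_{j+1}:V(x)>2A_0k_\a(R)\}$, and split $D$ into three parts in \eqref{loc}.
\begin{itemize}
\item The set $D\setminus D_{j+1}$ is at distance $2^{-j-3}R$ from $D_j$. It contributes at most $2^{\nu(j+3)}Mk_\b(R)$ to $S_j$.
\item On $D_{j+1}\setminus\Omega$ we have $f\le F(2A_0k_\a(R))$. By \eqref{HL} with radius $r_0$ and by \eqref{k}, this set contributes at most $CM\mu k_\b(r_0)$.
\item On $\Omega$ we have $V\le T_{j+1}$ and, by \eqref{loc}, $V\le2MK_\a(g\chi_D)$. Since $2C_0M\mu\le\eta$, Lemma \ref{oneil} and \eqref{comp} give $(f\chi_\Omega)^*\le F(\min\{T_{j+1},\eta k_\a\})$. By \eqref{HL}, this set contributes at most the last two terms of \eqref{star}.
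\end{itemize}

\noindent{\bf Step 2: Choice of a ball.} Let $W_j=\min\{S_j/S_*,\,T_j/T_*\}$ and $C_1=2^{\nu+2}C_2$. Suppose for contradiction that $W_0>C_1$. Since $\{W_j\}$ is bounded, some $j$ maximizes $2^{-\nu j}W_j$. For this $j$,
\[
W_j>2^{\nu j}C_1,\qquad W_{j+2}\le4^\nu W_j .
\]
By symmetry we may assume $W_{j+2}=S_{j+2}/S_*$. Then $S_{j+2}\le4^\nu S_j$.

We have $S_{j+2}>k_\b(R)$ and $T_{j+1}>k_\a(R)$, and the kernels are continuous and unbounded. So there are $r,\rho\in(0,R)$ with
\[
S_{j+2}=\eta k_\b(r),\qquad T_{j+1}=\eta k_\a(\rho).
\]
Apply \eqref{star} to $S_j$ with radius $r$, and its counterpart to $T_{j+1}$ with radius $\rho$. By the choice of $C_1$ and $\mu_0$, each of the first two terms on the right is at most a quarter of the left side. With $C_3=2\cdot4^\nu M$ we obtain
\begin{equation}\label{pair}
\begin{aligned}
\eta k_\b(r)&\le C_3\int_{B_r}k_\b(|y|)\,F\big(\eta k_\a(\rho\vee|y|)\big)\,dy,\\
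\eta k_\a(\rho)&\le C_3\int_{B_\rho}k_\a(|y|)\,G\big(\eta k_\b(r\vee|y|)\big)\,dy .
\end{aligned}
\end{equation}

\noindent{\bf Step 3: Contradiction.} Both \eqref{pair} and \eqref{WN} are symmetric, so we may now assume $r\le\rho$. Let $w=G(\eta k_\b(r\vee\cdot))\chi_{B_\rho}$, which is constant on $B_r$. With $C_4=C_4(n,\nu,M)$, \eqref{pair} and \eqref{k} give
\begin{equation}\label{pair2}
\eta\le C_4\,r^nF(\eta k_\a(\rho)),\qquad \eta k_\a(\rho)\le C_4\,J_\a w(r).
\end{equation}
The function $w^\Lambda$ vanishes outside $B_{\Lambda\rho}\subset B_1$. By \eqref{k} it is at most $G(\ep_0k_\b(\Lambda r\vee\cdot))$.

If $\int w^\Lambda\le\ep_0$, then \eqref{cut}, \eqref{dil} and \eqref{pair2} give
\[
P_{\ep_0}(\Lambda r)\ge J_\a(w^\Lambda)(\Lambda r)\ge\Lambda^{n-\nu}C_4^{-1}\,\eta k_\a(\rho).
\]
If $\int w^\Lambda>\ep_0$, we apply \eqref{cut} to the multiple of $w^\Lambda$ with mass $\ep_0$ and get
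\[
P_{\ep_0}(\Lambda r)\ge\ep_0k_\a(\Lambda\rho)\ge\eta k_\a(\rho).
\]
Fix $\Lambda$ with $\Lambda^{n-\nu}>C_4\max\{1,N/\ep_0\}$. In both cases $P_{\ep_0}(\Lambda r)\ge\eta k_\a(\rho)$. Then \eqref{pair2} and \eqref{WN} yield
\[
\ep_0\Lambda^{-\nu}=\eta\le C_4\,r^nF(P_{\ep_0}(\Lambda r))\le C_4N\Lambda^{-n},
\]
which contradicts the choice of $\Lambda$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmint}(i)]
Let $A=2(A_0+C_1)$, and fix $L\ge4$ with $C_0ML^{\nu-n}\le1$. Given $\ep\in(0,1]$, choose $\mu\le\mu_0$ so small that
\[
C_1(\mu/\ep)^{1-\nu/n}\le1,\qquad C_0M(2L)^n\mu\le\ep .
\]
Let $x_0$ be small enough for \eqref{mass} and Lemma \ref{dich}. By symmetry we may assume $U\le C_1S_*$ in $D_0=B_{R/4}(x_0)$.

We have $f_1=F(Ak_\a(R))\chi_{B_{r_1}}$, where $r_1\le R$ and either $\int f_1=\ep$ or $r_1=R$. In both cases
\begin{equation}\label{f1}
\ep k_\b(r_1\vee t)\le k_\b(R)+J_\b f_1(t)\qquad\text{for }t\ge0 .
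\end{equation}
Since $A\ge2A_0$, we have $r_0\ge(\mu/\ep)^{1/n}r_1$, and so $C_1\mu k_\b(r_0)\le\ep k_\b(r_1)$ by \eqref{k}. Therefore
\[
U\le C_1k_\b(R)+\ep k_\b(r_1)\qquad\text{in }D_0 .
\]
With \eqref{f1} this gives $g(x_0)\le g_2(0)$. On the other hand, \eqref{loc} and Lemma \ref{oneil} give $(U\chi_{D_0})^*(t)\le A_0k_\b(R)+\ep k_\b(Lt)$. Taking the smaller of the two bounds and using \eqref{f1}, we find
\[
(U\chi_{D_0})^*(t)\le Ak_\b(R)+J_\b f_1(Lt).
\]
Let $\tilde g=(g\chi_{B_{R/L}(x_0)})^*$. Then $\tilde g^L$ vanishes outside $B_R$ and has mass at most $L^n\mu\le\ep$. By \eqref{comp} and \eqref{cut}, $\tilde g^L\prec g_2$.

Next let $D'=B_{R/(2L)}(x_0)$. Since $M\mu(2L)^\nu\le1$, \eqref{loc} gives
\[
V\le Ak_\a(R)+MK_\a\big(g\chi_{B_{R/L}(x_0)}\big)\qquad\text{in }D' .
\]
By \eqref{dil} and the choice of $L$ we have $C_0MJ_\a\tilde g(t)\le J_\a g_2(Lt)$. So \eqref{HL} and Lemma \ref{oneil} give
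\[
V(x_0)\le Ak_\a(R)+J_\a g_2(0),\qquad (V\chi_{D'})^*(t)\le Ak_\a(R)+J_\a g_2(Lt).
\]
Hence $f(x_0)\le f_3(0)$, and $\tilde f=(f\chi_{D'})^*$ satisfies $\tilde f^L\prec f_3$. By \eqref{mono} we also have $g(x_0)\le g_3(0)$ and $\tilde g^L\prec g_3$. Finally, by \eqref{HL} and \eqref{dil},
\[
K_nf(x_0)\le(2L)^\nu\|f\|_1k_n(R)+J_n\tilde f(0)\le(2L)^\nu\|f\|_1k_n(R)+J_nf_3(0).
\]
The same estimate holds for $g$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmbound}]
The estimates follow from Lemma \ref{pass}(i) and Theorem \ref{thmint}(i). By induction in \eqref{iter}, the function
\[
R\longmapsto\sup_{1\le A\le1/R}\big(H_1(R;A,1)+H_2(R;A,1)+f_3(0)+g_3(0)\big),
\]
in which $\ep=1$, is bounded on compact subsets of $(0,1)$. Any continuous majorant of it is a pointwise bound for $u$ and $v$, and also for $f$ and $g$.
\end{proof}

\section{Proof of Theorems \ref{thmopt}, \ref{thmlarge} and \ref{thmint}(ii), (iii)}\label{secdown}

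\begin{proof}[Proof of Theorems \ref{thmopt} and \ref{thmint}(ii)]
Sufficiency follows from Section \ref{secup}. For necessity, suppose there is $A\ge1$ such that $H_1(R;A,\ep)\ne\O(h(R))$ for every $\ep$. Choose $R_j\to0$ with $H_1(R_j;A,1/j)\ge jh(R_j)$. Form the functions \eqref{iter} with $R=R_j$ and $\ep=1/j$, and put
\[
\phi_j=\tfrac13(f_1+f_2+f_3),\qquad\psi_j=\tfrac13(g_1+g_2+g_3).
\]
For $i\le3$ we have $g_{i-1}\le3\psi_j$ and $f_{i-1}\le3\phi_j$, so \eqref{bump} holds. Lemma \ref{glue}(b) with $c=c_0$ and Lemma \ref{pass}(ii) give a solution of \eqref{pde} with
\[
u(x_j)\ge c_0\big(k_n(R_j)+J_n\phi_j(0)\big)\ge\frac{c_0}3H_1(R_j;A,1/j)\ge\frac{c_0}3\,j\,h(|x_j|).
\]
Thus $h$ is not a pointwise bound for $u$.

For system \eqref{int}, choose $R_j$ so that $f_3(0)\ge jh(R_j)$ instead, and use $f(x_j)\ge\frac12\phi_j(0)\ge\frac16f_3(0)$. The arguments for $v$ and $g$ are symmetric.
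\end{proof}

\begin{proof}[Proof of Theorems \ref{thmlarge} and \ref{thmint}(iii)]
Fix $\ep>0$. Since \eqref{W} fails, we may assume by symmetry that $F(P_\ep(r))\ge\ep/|B_r|$ along a sequence $r\to0$. For such $r$ let
\[
\phi=\frac\ep{|B_r|}\chi_{B_r},\qquad\psi=\big[G(\ep k_\b(r\vee\cdot))\big]_{\ep,1}.
\]
Then $J_\b\phi(t)\ge\ep k_\b(r\vee t)$ for all $t$, and $J_\a\psi(t)\ge P_\ep(r)$ for $t\le r$. Hence
\[
\phi\le F(J_\a\psi),\qquad\psi\le G(J_\b\phi).
\]
Along the sequence, $F(P_\ep(r))\to\infty$, and so $P_\ep(r)\to\infty$. Therefore $\phi(0)$, $J_n\phi(0)\ge\ep k_n(r)$ and $\psi(0)\ge cP_\ep(r)$ all tend to infinity. If $\a\le n$, then $k_n\ge k_\a$ on $(0,1]$, so $J_n\psi(0)\ge P_\ep(r)$ tends to infinity too.

Now take $\ep=R_j=1/(j+1)$. Choose $r$ so that these quantities exceed $j(h(R_j)+k_n(R_j))$, and call the resulting functions $\phi_j,\psi_j$. They satisfy \eqref{bump} with $A=0$. Lemma \ref{glue}(b) with $c=M$ gives Theorem \ref{thmint}(iii). With $c=c_0$, together with Lemma \ref{pass}(ii), it gives Theorem \ref{thmlarge}.
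\end{proof}

\section{Proof of Theorem \ref{thmL1}}\label{secL1}

\subsection{Proof of part (i)}

By symmetry we may assume \eqref{L1}. Put $Z=J_\a\psi$. Then $P_\ep(r)\le Z(r)$ and $Q_\ep(r)\le\ep k_\b(r)$. The functions $F(Z)$ and $G(\ep k_\b)$ are radial, nonincreasing and integrable on $B_1$, so they are $\O(r^{-n})$. This proves \eqref{W}.

Let $f,g$ be an $L^1$ solution, with $U,V$ as in \eqref{UV}. It suffices to show that $f$ is essentially bounded on each compact set $X\subset B_1\setminus\{0\}$. Indeed, $U$, $g$, $V$ and $f$ are then locally bounded, in that order. If $k_\b$ is constant, then $U$ and $g$ are bounded and the claim is clear. So assume that $k_\b$ is unbounded.

For $z\in X$ write
\[
B(t)=B_t(z),\qquad m(t)=\int_{B(t)}f,\qquad Y(t)=k_\b(|z|)+\int k_\b(t\vee|y-z|)f(y)\,dy .
\]
For every $s>0$ we have $Y(t)\le k_\b(|z|)+m(s)k_\b(t)+\|f\|_1k_\b(s)$. So $m(t)\to0$ and $Y(t)/k_\b(t)\to0$ as $t\to0$, uniformly in $z\in X$. All radii below are chosen independently of $z\in X$, and the constants $C,C_5,C_6$ depend only on $n,\nu,M$.

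If $t<|z|/2$, then $U\le2^\nu MY(t)+MK_\b(f\chi_{B(2t)})$ in $B(t)$. By Lemma \ref{oneil},
\begin{equation}\label{Ustar}
(U\chi_{B(t)})^*(s)\le C\big(m(2t)k_\b(s)+Y(t)\big).
\end{equation}
We shall fix, in this order, a large constant $\Lambda\ge1$, a small constant $\delta>0$, and small radii $t_1>t_0$.
\medskip

\noindent{\bf Step 1: A first estimate for $g$.} Choose $t_1<1/\Lambda$ so small that, for $t=t_1$ and $s<t_1$, the right side of \eqref{Ustar} is at most $\ep\Lambda^{-\nu}k_\b(s)\le\ep k_\b(\Lambda s)$. Then $(g\chi_{B(t_1)})^*(s)\le\psi(\Lambda s)$ by \eqref{comp}. By \eqref{dil},
\begin{equation}\label{g1}
J_\a(g\chi_{B(t_1)})^*(s)\le\Lambda^{\nu-n}Z(\Lambda s).
\end{equation}
There is $N$, independent of $z\in X$, such that
\begin{equation}\label{VN}
V\le N+MK_\a(g\chi_{B(t_1)})\qquad\text{in }B(t_1/2).
\end{equation}
If $Z$ is bounded, then \eqref{HL} shows that $V$, and hence $f$, is bounded on $X$. So assume $Z(s)\to\infty$ as $s\to0$. Choose $t_0<t_1$ with
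\begin{equation}\label{t0}
m(t_0)\le2^{-n}\delta,\qquad Y(t_0)\le\delta k_\b(t_0),\qquad 2N\le Z(\Lambda t_0),\qquad\int_{B_{\Lambda t_0}}F(Z)\le2^{-n}\delta .
\end{equation}

\noindent{\bf Step 2: Decay of the mass.} Call the numbers $2^{-i}t_0$, $i\ge0$, dyadic. We prove by induction that
\begin{equation}\label{decay}
m(\tau)\le\delta(\tau/t_0)^n\qquad\text{for all dyadic }\tau .
\end{equation}
The Lebesgue differentiation theorem then gives $f\le\delta/|B_{t_0}|$ almost everywhere on $X$, which finishes the proof.

By \eqref{t0}, \eqref{decay} holds for $\tau=t_0$ and $\tau=t_0/2$. Let $t\le t_0/2$ be dyadic, and assume \eqref{decay} for all dyadic $\tau\ge2t$. We prove it for $\tau=t/2$.

Let $\tau\in[t,t_0/2]$ be dyadic, and put $L_\tau=\Lambda t_0/\tau$. Summing over dyadic $\tau'\in[\tau,t_0/2]$ and using \eqref{k}, we get
\[
Y(\tau)\le Y(t_0)+\sum_{\tau'}k_\b(\tau')m(2\tau')\le\delta k_\b(t_0)\Big(1+2^n\sum_{\tau'}(\tau'/t_0)^{n-\nu}\Big)\le C\delta k_\b(t_0).
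\]
So for $s<\tau$, \eqref{Ustar} and \eqref{k} give
\[
(U\chi_{B(\tau)})^*(s)\le C\delta\big((\tau/t_0)^nk_\b(s)+k_\b(t_0)\big)\le C_5\delta\Lambda^\nu k_\b(L_\tau s).
\]
Take $\delta=\ep/(C_5\Lambda^\nu)$. As in Step 1, it follows that
\begin{equation}\label{g2}
J_\a(g\chi_{B(\tau)})^*(s)\le L_\tau^{\nu-n}Z(L_\tau s).
\end{equation}

Now let $x\in B(t/2)$. We estimate the contributions to $K_\a(g\chi_{B(t_1)})(x)$ from outside $B(t)$.
\begin{itemize}
\item For dyadic $\tau\in[2t,t_0/2]$, the shell $B(\tau)\setminus B(\tau/2)$ is at distance at least $\tau/4$ from $x$. By \eqref{g2} with $s=\tau$, it contributes at most $4^\nu k_\a(\tau)\int_{B(\tau)}g\le4^\nu L_\tau^{\nu-n}Z(\Lambda t_0)$. The sum over $\tau$ is at most $C\Lambda^{\nu-n}Z(\Lambda t_0)$.
\item For $y\in B(t_1)\setminus B(t_0/2)$ we have $k_\a(|x-y|)\le4^\nu k_\a(t_0\vee|x-y|)$. By the Hardy--Littlewood inequality and \eqref{g1} with $s=t_0$, this set contributes at most $4^\nu\Lambda^{\nu-n}Z(\Lambda t_0)$.
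\end{itemize}
For the ball $B(t)$ we use Lemma \ref{oneil} and \eqref{g2} with $\tau=t$. Together with \eqref{VN}, these estimates give
\[
(V\chi_{B(t/2)})^*(s)\le N+C_6\Lambda^{\nu-n}\big(Z(L_ts)+Z(\Lambda t_0)\big).
\]
Fix $\Lambda$ so that $C_6\Lambda^{\nu-n}\le1/4$. For $s<t/2$ we have $Z(\Lambda t_0)\le Z(L_ts)$, so by \eqref{t0} the right side is at most $Z(L_ts)$. By \eqref{comp} and \eqref{t0},
\[
m(t/2)\le\int_{B_{t/2}}F\big(Z(L_t|y|)\big)\,dy\le L_t^{-n}\int_{B_{\Lambda t_0}}F(Z)\le\delta\Big(\frac t{2t_0}\Big)^n .
\]
This proves \eqref{decay}.\qed

\subsection{Proof of part (ii)}

Suppose (L) fails. For each small $\ep>0$ we construct radial functions $\phi,\psi\ge0$ of mass at most $\ep$, one of them essentially unbounded near $0$, with
\begin{equation}\label{sing}
\phi\le F(2J_\a\psi),\qquad\psi\le G(2J_\b\phi).
\end{equation}
Part (ii) then follows from Lemma \ref{glue}(a) with $\ep=1/j$, $A=0$ and $c=M$. Indeed, by \eqref{int}, if one of $f,g$ is essentially bounded near $x_j$, then so is the other.

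Let $\ep_i=2^{-i}\ep$ for $i\ge1$. We choose radii $1>r_1>r_2>\cdots$ recursively, with $|B_{r_i}|\le\ep_i/i$. We also choose functions $\phi_i,\psi_i$ which vanish outside $\Sigma_i=\{r_{i+1}\le|y|<r_i\}$, with $\int\phi_i=\ep_i$. Put $\phi=\sum\phi_i$ and $\psi=\sum\psi_i$. The mean of $\phi$ over $B_{r_i}$ is at least $i$, so $\phi$ is essentially unbounded near $0$. Also
\begin{equation}\label{feed}
J_\b\phi\ge J_\b\phi_{i+1}=\ep_{i+1}k_\b\qquad\text{on }\Sigma_i .
\end{equation}

\noindent{\bf Case I.} Suppose that neither $F(\theta k_\a)$ nor $G(\theta k_\b)$ is in $L^1(B_1)$ for any $\theta>0$. Given $r_i$, choose $r_{i+1}$ so small that $F(\ep_{i+1}k_\a)$ and $G(\ep_{i+1}k_\b)$ both have integral at least $\ep_i$ over $\Sigma_i$. Let $\phi_i$ and $\psi_i$ be the multiples of their restrictions to $\Sigma_i$ which have mass $\ep_i$. Then \eqref{sing} follows from \eqref{feed} and its analogue for $\psi$.
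\medskip

\noindent{\bf Case II.} Otherwise we may assume, by symmetry, that $G(\theta_0k_\b)\in L^1(B_1)$ for some $\theta_0>0$. Let $\ep\le\theta_0$ and
\[
Z_i=J_\a\big(G(\ep_{i+1}k_\b)\chi_{B_1}\big).
\]
Since (L) fails, $F(Z_i)$ is not integrable near $0$. In particular $Z_i(t)\to\infty$ as $t\to0$.

Choose $r_1$ so that also $\int_{B_{r_1}}G(\theta_0k_\b)\le\ep$, and let $\psi_i=G(\ep_{i+1}k_\b)\chi_{\Sigma_i}$. Then $\int\psi\le\ep$, and \eqref{feed} gives the second inequality in \eqref{sing}.

For fixed $r_i$, as $r_{i+1}\downarrow0$ the function $J_\a\psi_i$ increases to a limit which differs from $Z_i$ by a bounded function. This limit is therefore at least $Z_i/2$ near $0$. By monotone convergence we can choose $r_{i+1}$ with $\int_{\Sigma_i}F(2J_\a\psi_i)\ge\ep_i$. Let $\phi_i$ be the multiple of $F(2J_\a\psi_i)\chi_{\Sigma_i}$ which has mass $\ep_i$. This gives the first inequality in \eqref{sing}.\qed

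\section{Proof of Theorem \ref{thmE} and Corollaries \ref{corpower} and \ref{corint}}\label{secpow}

Let $a=\a-2$ and $b=\b-2$ lie in $(0,n)$, and assume \eqref{power} with $(\la,\sigma)\in E$. Then
\[
a\la\ge n,\qquad b\sigma=n-a+\frac n\la\le n .
\]
We have $Q_1(r)\le r^{-b}$ and $P_1(r)\le\int_{\R^n}(r\vee|y|)^{-a-b\sigma}\,dy=Cr^{-n/\la}$. So \eqref{W} holds.

We next estimate the functions \eqref{iter}. The constants below may depend on $A$, but not on $\ep$ or $R$. Put $r=\ep^{1/n}R^{a\la/n}$. Suppose that
\begin{equation}\label{ind}
J_\a g_i(0)\le CR^{-a}.
\end{equation}
This is true for $i=0$. It is true for $i=1$ because $g_1\le CR^{-n}\chi_{B_R}$. Under \eqref{ind},
\begin{equation}\label{fest}
f_{i+1}\le CR^{-a\la}=C\ep r^{-n},\qquad J_{d+2}f_{i+1}(t)\le C\ep(r\vee t)^{-d}\quad\text{for }0<d<n,
\end{equation}
where the second inequality uses $\int f_{i+1}\le\ep$. Taking $d=b$ gives
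\begin{equation}\label{gest}
g_{i+2}\le C\big(R^{-b\sigma}+\ep^\sigma(r\vee|y|)^{-b\sigma}\big)\chi_{B_R}.
\end{equation}
For $a\le d<n$ we have $b\sigma+d>n$, and so
\begin{equation}\label{gpot}
J_{d+2}g_{i+2}(0)\le CR^{-d}+C\ep^\kappa R^{-\frac{a\la(b\sigma+d-n)}n},\qquad \kappa=\sigma\Big(1-\frac bn\Big)+1-\frac dn>0 .
\end{equation}
For $d=a$ the last power of $R$ is exactly $R^{-a}$. Thus \eqref{ind} holds for $i+2$, and \eqref{ind}--\eqref{gpot} hold for all $i$.

\begin{proof}[Proof of Theorem \ref{thmE}]
Here $a\le n-2$. Taking $d=n-2$ in \eqref{fest} and \eqref{gpot} gives
\[
H_1\le CR^{2-n}+C\ep^{2/n}R^{-\frac{a\la(n-2)}n},\qquad H_2\le CR^{2-n}+C\ep^\kappa R^{-\frac{a\la(b\sigma-2)}n}.
\]
On $E$ we have $a\la(b\sigma-2)/n=a+(n-\a)a\la/n$. This equals $n-2$ if $a\la=n$ or $\a=n$, and exceeds $n-2$ otherwise. Since $\ep$ is arbitrary, the estimates follow from Theorem \ref{thmbound}.

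The harmonic bounds are optimal by Remark \ref{harm}. For the others, let $a\la>n$, so that $b\sigma<n$. Let $A=1$, fix $\ep$, and let $R$ be small. Then $f_1=R^{-a\la}\chi_{B_{r_1}}$ has mass $\ep$, with $r_1=|B_1|^{-1/n}r$. The mass of $(\ep r_1^{-b})^\sigma\chi_{B_{r_1}}$ tends to $0$ with $R$, so this function is $\prec g_2$ by \eqref{cut}. By \eqref{mono},
\[
H_1\ge c_\ep R^{-\frac{a\la(n-2)}n},\qquad H_2\ge c_\ep R^{-\frac{a\la(b\sigma-2)}n}
\]
with $c_\ep>0$. Optimality now follows from Theorem \ref{thmopt}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{corpower}]
By \cite[Theorem 2.7]{GT}, or its mirror image, there are no pointwise bounds under either of the stated inequalities. Suppose neither holds. If $\min\{a,b\}\le0$, bounds exist by \cite[Theorem 2.1]{GT}. If $a,b>0$, we may assume $b\sigma\le a\la$. Then bounds exist by \cite[Theorems 2.3--2.5]{GT} when $(\la,\sigma)\notin E$, and by Theorem \ref{thmE} when $(\la,\sigma)\in E$. The last assertion is Theorem \ref{thmE}(i) with $v=u$, $\b=\a$ and $\sigma=\la$.
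\end{proof}

\begin{proof}[Proof of Corollary \ref{corint}]
The estimates for $f$ and $g$ follow from Theorem \ref{thmint}(i), \eqref{fest} and \eqref{gest}.

Since $a\la\ge n$, the function $F(\ep k_\a)$ is not integrable near $0$. So (L) could hold only through \eqref{L1}. If $b\sigma=n$, then $\psi\notin L^1(B_1)$. If $b\sigma<n$, then $J_\a\psi(t)\ge ct^{-n/\la}$ for small $t$, so $F(J_\a\psi)\notin L^1(B_1)$. Thus (L) fails, and Theorem \ref{thmL1}(ii) applies.

In the logarithmic case we have $a\la>n>b\sigma$. So, for each $\ep>0$,
\[
F(\ep k_\a)\notin L^1(B_1),\qquad \psi\in L^1(B_1),\qquad G(Q_\ep(r))\le G(\ep r^{-b})=\O(r^{-n}).
\]
Since $\psi$ is integrable, the cut-off radius in the definition of $P_\ep(r)$ stays bounded away from $0$ as $r\to0$. Hence $P_\ep(r)$ and $J_\a\psi(r)$ are both comparable to $r^{-n/\la}(\log\frac1r)^q$. Their images under $F$ are comparable to $r^{-n}(\log\frac1r)^{p+\la q}$, which gives both criteria.
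\end{proof}

\end{document}
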